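# Moran models and Wright–Fisher diffusions in arbitrary environments: quenched limits and the exact rate of convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a two-type Moran population of size $N$ with mutation. Selection is prescribed by a deterministic path $\omega_N$, which may favour either type and may jump on a dense set of times. We show that the type frequency process converges to a non-degenerate limit if and only if three functions converge jointly: $\omega_N$, the sum of its squared jumps, and its total variation divided by $N$. The limit is a Wright–Fisher diffusion driven by a path that may have infinite variation. In particular, the quenched convergence that Cordero and Véchambre conjectured for almost every path of a subordinator holds for every path. We also determine the exact order of the approximation error, uniformly over all times.

## 1. Introduction

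In a large haploid population with types $0$ and $1$, the frequency of type $0$ is commonly modelled by

$$dX(t)=\big(\theta_0(1-X(t))-\theta_1X(t)\big)dt+X(t-)(1-X(t-))\,d\omega(t)+\sqrt{2X(t)(1-X(t))}\,dB(t).\tag{1.1}$$

Here $\theta_i\ge0$ is the rate of mutation to type $i$, $B$ is a Brownian motion, and the *environment* $\omega(t)$ is the selective advantage of type $0$ accumulated up to time $t$. Constant selection corresponds to $\omega(t)=\sigma t$. A jump of $\omega$ stands for a brief episode during which one type reproduces massively. When $\omega$ is random, a limit theorem is called *annealed* if it averages over $\omega$, and *quenched* if it holds for a frozen realization.

Cordero and Véchambre [6, Thm. 2.2] derived (1.1) from a Moran model when $\omega(t)=\sigma t+J(t)$, with $\sigma\ge0$ and $J$ a pure-jump subordinator. They proved annealed convergence in general, and quenched convergence for paths with finitely many jumps on compact intervals. They conjectured quenched convergence for almost every path of every such $J$, and identified continuity of the solution in $\omega$ as the missing step [6, Rem. 2.2].

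Annealed limits of discrete-time models are proved in [1] and [12], and the long-term behaviour under two-sided Lévy environments is studied in [22] and [5]. Jamshidpey [17] proves a quenched limit for càdlàg fitness functions, which here means absolutely continuous $\omega$. More is known for branching processes. Grimvall [13] gave necessary and sufficient conditions for convergence in a constant environment, and sufficient conditions in varying environments are given in [18, 4, 2]. As for rates, Ethier and Norman [8] obtained an error of order $1/N$, uniformly in time, for the Wright–Fisher model without selection. With selection, Norman [20] studied temporal uniformity of the convergence. Gackou, Guillin and Personne [10] obtained the order $1/N$ for a discrete-time Moran model, with a constant that grows exponentially in time, or linearly when immigration dominates selection.

In this paper we determine all non-degenerate quenched limits of the model of [6], extended to environments of both signs that may depend on $N$. The limits are indexed by triples $(\omega,q,\rho)$. The path $\omega$ can be arbitrarily rough, $q$ plays the role of its quadratic variation, and $\rho$ is additional genetic drift created by selective events. Convergence of the corresponding discrete triples is necessary and sufficient (Theorem 2.2). This proves the conjecture of [6] without an exceptional set, and gives quenched limits for Lévy environments of infinite variation. We then prove matching upper and lower bounds on the error in the transition probabilities, uniformly in time and with or without mutation (Theorem 2.5).

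The main tool is to remove $d\omega$ from (1.1) by the logistic flow. This is the transformation of Doss [7] and Sussmann [21], and the analogue of dividing a branching process by its mean, as in [18]. Treating $q$ as part of the environment is in the spirit of Föllmer [9]. The error bound starts from the telescoping argument of [8]. We make it uniform in time through a Bernstein-type smoothing estimate and a contraction argument of the kind used in [14].

Section 2 describes the models and states the results. Section 3 constructs the limit and proves that our condition is sufficient. Section 4 proves that it is necessary, and Section 5 treats the rate. Appendix A collects facts on the Skorokhod topology.

## 2. Description of the model and main results

**Notation.** Let $v(x):=x(1-x)$, $\theta:=\theta_0+\theta_1$, and $E_N:=\{0,1/N,\dots,1\}$ for $N\ge2$. For $f$ on $[0,1]$, $\|f\|$ is the supremum norm, $\|f\|_k:=\sum_{j=1}^k\|f^{(j)}\|$, and $\operatorname{osc}f:=\max f-\min f$. The space $\mathbb D^d$ of càdlàg paths $[0,\infty)\to\mathbb R^d$ carries the $J_1$ topology, and $\Rightarrow$ denotes convergence in distribution. We write $z_-$ for left limits, $\Delta z:=z-z_-$, and $\int_s^t:=\int_{(s,t]}$. Positive constants $c,C$ may change from line to line. Set

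$$Af:=vf''+\big(\theta_0(1-x)-\theta_1x\big)f',\qquad g_p(x):=x+pv(x),\qquad \varphi_a(x):=\frac{xe^a}{1-x+xe^a}.$$

For $|p|\le1$, $g_p$ is an increasing bijection of $[0,1]$. The maps $\varphi_a$ form the flow of $v$, so $v\varphi_a'=v\circ\varphi_a$. For smooth $f$ put $f_a:=f\circ\varphi_{-a}$. Since $\partial_af_a=-vf_a'$, the function

$$Rf(a,p,x):=p^{-2}\big[f_{a+p}(g_p(x))-f_a(x)\big],\qquad Rf(a,0,x):=-\tfrac12(vv'f_a')(x),\tag{2.1}$$

is smooth on $\mathbb R\times[-1,1]\times[0,1]$.

### 2.1. Moran models in deterministic environments

Let $\mathbb V$ be the set of $\omega\in\mathbb D^1$ of locally finite variation with $\omega(0)=0$ and $|\Delta\omega|\le1$. Let $V_\omega(t)$ be the variation on $[0,t]$, and set $[\omega](t):=\sum_{s\le t}\Delta\omega(s)^2$. Write $\omega^+-\omega^-$ for the Jordan decomposition of the continuous part of $\omega$.

We work on the diffusive time scale. The frequency $X_N$ of type $0$ is the Markov chain on $E_N$ with the following transitions.

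1. *Neutral reproduction and mutation.* The chain moves from $x$ to $x+1/N$ at rate $N^2v(x)+N\theta_0(1-x)$, and to $x-1/N$ at rate $N^2v(x)+N\theta_1x$. We call this generator $A_N$.
2. *Gradual selection.* It moves from $x$ to $x\pm1/N$ with intensity $Nv(x)\,d\omega^\pm(t)$.
3. *Jumps of the environment.* If $p=\Delta\omega(t)>0$, each individual of type $0$ has one offspring with probability $p$, independently of the others. The offspring replace distinct individuals chosen uniformly from the whole population. If $p<0$, type $1$ does the same with probability $|p|$.

The expected number of events in a bounded interval is finite, so the chain is well defined. The model of [6], with time accelerated by $N$, has mutation rates $N\theta_N\nu_i$ and environment $N\sigma_Nt+J(t)$.

For a population of size $N$ in the environment $\omega_N\in\mathbb V$, we define the *characteristics*

$$\mathbf w_N=(\omega_N,q_N,\rho_N):=\big(\omega_N,\ [\omega_N],\ V_{\omega_N}/N\big).$$

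### 2.2. The Wright–Fisher diffusion in a general environment

Let $\mathbb W$ be the set of $\mathbf w=(\omega,q,\rho)\in\mathbb D^3$ with $\mathbf w(0)=0$ such that $q$ and $\rho$ are non-decreasing, $\rho$ is continuous, and $\Delta q=(\Delta\omega)^2\le1$. With $x=\varphi_a(y)$, define the smooth functions

$$b(a,y):=A\varphi_{-a}(x),\quad \beta(a,y):=\tfrac12v(x)\varphi_{-a}''(x),\quad \alpha(a,y):=v(x)\varphi_{-a}'(x)^2,\quad r(a,p,y):=R\,\mathrm{id}(a,p,x).$$

An adapted càdlàg $[0,1]$-valued process $X$ is a *Wright–Fisher diffusion in $\mathbf w$* if $Y(t):=\varphi_{-\omega(t)}(X(t))$ satisfies

$$dY=b(\omega,Y)\,dt+\beta(\omega,Y)\,d\rho+r(\omega_-,\Delta\omega,Y_-)\,dq+\sqrt{\alpha(\omega,Y)}\,dW,\tag{2.2}$$

where $W$ is a Brownian motion run with the clock $2t+\rho(t)$.

**Theorem 2.1 (Well-posedness and continuity).**

1. For every $\mathbf w\in\mathbb W$ and every initial law, (2.2) has a pathwise unique strong solution. We denote the corresponding diffusion by $X^{\mathbf w}$.
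2. If $\mathbf w_n\to\mathbf w$ in $\mathbb W$ and the initial laws converge, then $X^{\mathbf w_n}\Rightarrow X^{\mathbf w}$.
3. If the initial law charges $(0,1)$, then the law of $X^{\mathbf w}$ determines $\mathbf w$.

The proof is given in Sections 3.2 and 3.3.

*Remark 2.1.* For $\omega\in\mathbb V$ and $\mathbf w=(\omega,[\omega],0)$, Itô's formula shows that (2.2) is equivalent to (1.1).

More generally, let $S$ be a semimartingale independent of $B$, with $S(0)=0$, $|\Delta S|\le1$ and quadratic variation $[S]$. Let $X$ be a strong solution of the Itô equation (1.1) with $\omega=S$. In Itô's formula for $\varphi_{-S}(X)$ the $dS$ terms cancel, leaving (2.2) with $\mathbf w=(S,[S],0)$. This equation contains no integral against $S$, and $B$ remains a Brownian motion given $S$. Hence the quenched law of $X$ is the law of $X^{(S,[S],0)}$. In particular, our process agrees with the quenched diffusion of [6].

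### 2.3. Quenched scaling limits

Call a law on $[0,1]$ *non-degenerate* if its support contains at least two points of $(0,1)$. Call a process $X$ non-degenerate if the law of $X(t-)$ is non-degenerate for every $t\ge0$, where $X(0-):=X(0)$.

**Theorem 2.2 (Convergence).** Let $X_N$ be the Moran model in $\omega_N\in\mathbb V$, with characteristics $\mathbf w_N$ and mutation rates converging to $\theta_0,\theta_1$. Assume that the law of $X_N(0)$ converges to $\mu_0$, and start each $X^{\mathbf w}$ from $\mu_0$.

1. If $\mathbf w_N\to\mathbf w$ in $\mathbb D^3$, then $\mathbf w\in\mathbb W$ and $X_N\Rightarrow X^{\mathbf w}$. Every $\mathbf w\in\mathbb W$ is obtained from some sequence $(\omega_N)$.
2. If $X_N$ converges in distribution to a non-degenerate process, then $\mathbf w_N$ converges in $\mathbb D^3$.
3. If $\mu_0$ is non-degenerate, then so is $X^{\mathbf w}$ for every $\mathbf w\in\mathbb W$, and
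$$X_N\Rightarrow X^{\mathbf w}\quad\Longleftrightarrow\quad \big(\omega_N,[\omega_N],V_{\omega_N}/N\big)\to\mathbf w\ \text{ in }\mathbb D^3.$$

Part 1 is proved in Section 3.2, and parts 2 and 3 in Section 4. The following two consequences are proved in Section 3.4.

**Corollary 2.3 (The conjecture of [6]).** Let $J$ be any non-decreasing pure-jump path with $J(0)=0$ and jumps in $(0,1)$. Let $\omega_N(t)=N\sigma_Nt+J(t)$, where $N\sigma_N\to\sigma$. In the setting of Theorem 2.2, $X_N$ converges in distribution to the solution of (1.1) with $\omega(t)=\sigma t+J(t)$.

**Corollary 2.4 (Lévy environments).** Let $S$ be any Lévy process with jumps in $[-1,1]$. Obtain $S_N$ by deleting the jumps of modulus at most $1/N$ together with their compensator, and replacing the Brownian part by its embedded random walk with step $N^{-1/2}$. In the setting of Theorem 2.2 with $\omega_N=S_N$, we have $X_N\Rightarrow X^{(S,[S],0)}$ for almost every path of $S$.

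*Remark 2.2.* Convergence of $\omega_N$ alone does not determine the limit. For example, $\omega_N(t)=\operatorname{dist}(Nt,N^{-1}\mathbb Z)$ tends to $0$ uniformly, but $\rho_N(t)=t$. The limit then has diffusion term $\sqrt{3X(1-X)}\,dB$.

*Remark 2.3.* Non-degeneracy cannot be dropped from part 2. Let $\mu_0=\delta_{1/2}$, and let $\omega_N$ make $2N$ alternating jumps $\pm N^{-1/2}$ during $(0,1/N]$ and stay constant otherwise. Then $q_N(1/N)=2$, so $\mathbf w_N$ does not converge. However, $|r(a,p,y)|\le C(|y-\frac12|+|a|+|p|)$ for bounded $a$. By (3.5) below and Gronwall's lemma, $X_N$ stays near $1/2$ on $[0,1/N]$. Thus $X_N\Rightarrow X^{(0,0,0)}$.

### 2.4. The rate of convergence

Fix $\omega\in\mathbb V$. Let $P^N_{s,t}$ and $P_{s,t}$ be the transition operators of the Moran model and of (1.1), with the same environment and mutation rates. Define

$$\mathcal E_N(\omega):=\sup_{0\le s\le t<\infty}\ \max_{x\in E_N}\ \sup_{\|f\|_2\le1}\big|P^N_{s,t}f(x)-P_{s,t}f(x)\big|,$$

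$$\Lambda(\omega):=\sup_{0\le s\le t\le s+1}\big(|\omega(t)-\omega(s)|+[\omega](t)-[\omega](s)\big),\qquad V^*(\omega):=\sup_{s\ge0}\big(V_\omega(s+1)-V_\omega(s)\big).$$

**Theorem 2.5 (Exact rate).** For all $\Lambda<\infty$ and $\theta_0,\theta_1\ge0$ there are $c,C>0$ such that, for all $N\ge2$ and all $\omega\in\mathbb V$ with $\Lambda(\omega)\le\Lambda$,

$$c\,\min\Big\{1,\frac{\theta+V^*(\omega)}N\Big\}\ \le\ \mathcal E_N(\omega)\ \le\ C\,\min\Big\{1,\frac{1+V^*(\omega)}N\Big\}.$$

The proof is given in Section 5. The bounds match up to constants whenever $\theta+V^*(\omega)$ is bounded away from $0$. For a fixed $\omega$ with $V^*(\omega)<\infty$, the error has exact order $1/N$, unless both $\theta$ and $\omega$ vanish. On a finite horizon this covers every $\omega\in\mathbb V$, by stopping $\omega$. The theorem concerns transition probabilities. We do not claim a rate in a metric on path space.

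*Remark 2.4.* Lipschitz test functions give a slower rate. Mollification bounds the analogous Wasserstein-1 error by $C\sqrt{\mathcal E_N(\omega)}$. If $p=\Delta\omega(t)\neq0$, letting $s\uparrow t$ and using Lemma 3.1 with the Cauchy–Schwarz inequality gives the lower bound $|p|v(x)^4N^{-1/2}$. So for fixed $\omega$ with $V^*(\omega)<\infty$ and at least one jump, that error has exact order $N^{-1/2}$.

## 3. Moran models and their limits

### 3.1. Results related to Section 2.1: the model along the logistic flow

**Lemma 3.1.** Let $\xi$ be the increment of $X_N$ from the state $x$ at a jump $p$ of the environment. Then $\mathbb E\xi=pv(x)$, and

$$\operatorname{Var}\xi=\frac{|p|(1-|p|)v(x)}N+\frac{p^2v(x)^2}{N-1}\in\Big[\frac{|p|v(x)^2}N,\frac{|p|v(x)}N\Big],\qquad \mathbb E|\xi-\mathbb E\xi|^3\le\frac{|p|}{N^{3/2}}.$$

*Proof.* By symmetry take $p>0$. Assign distinct targets to all $Nx$ individuals of type $0$ before deciding which of them reproduce. The number $H$ of targets of type $1$ is hypergeometric, with mean $Nv(x)$ and variance $N^2v(x)^2/(N-1)$. Given $H$, we have $N\xi\sim\mathrm{Bin}(H,p)$. This gives the mean and the variance.

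Sampling without replacement is dominated in the convex order by sampling with replacement [15, Thm. 4]. Moreover, $j\mapsto\mathbb E\psi(\mathrm{Bin}(j,p))$ is convex when $\psi$ is. Hence $N\xi$ is dominated in the convex order by $\mathrm{Bin}(Nx,p(1-x))$. With $m=Npv(x)\le Np/4$, the second and fourth central moments of $N\xi$ are therefore at most $m$ and $3m^2+m$. By Cauchy–Schwarz, $\mathbb E|N\xi-m|^3\le m\sqrt{3m+1}\le pN^{3/2}$. ∎

Define an operator $D_s$ for $dV_\omega$-almost every $s$ by

$$D_sh(x):=\begin{cases}N|p|^{-1}\big(\mathbb Eh(x+\xi)-h(g_p(x))\big)&\text{if }p=\Delta\omega(s)\ne0,\\ N^2v(x)\big(h(x\pm\frac1N)-h(x)\mp\frac1Nh'(x)\big)&\text{for }d\omega^\pm\text{-almost every }s.\end{cases}$$

Taylor's formula and Lemma 3.1 give

$$|D_sh|\le\tfrac12v\|h''\|,\qquad D_sh\ge\tfrac12v^2\min h''\quad\text{if }h\text{ is convex},\tag{3.1}$$

$$|D_sh-\tfrac12vh''|\le C\big(|\Delta\omega(s)|+N^{-1/2}\big)\|h\|_3.\tag{3.2}$$

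When $A_N$ and $A$ have the same mutation rates, we also have, on $E_N$,

$$|(A_N-A)h|\le\frac\theta{2N}\|h''\|+\frac1N\min\big\{v\|h'''\|,\ 4\|\sqrt v\,h'''\|\big\}.\tag{3.3}$$

Indeed, the neutral part of the difference is at most $v(x)\sup_{|z-x|\le1/N}|h''(z)-h''(x)|$. For the second term in the minimum, use $v(z)^{-1/2}\le z^{-1/2}+(1-z)^{-1/2}$. This gives $\int_{x-1/N}^{x+1/N}v^{-1/2}\le8/(N\sqrt{v(x)})$ at interior points of $E_N$.

**Lemma 3.2.** For smooth $f$, the following process is a martingale:

$$\begin{aligned}f_{\omega(t)}(X_N(t))&-\int_0^tA_Nf_{\omega(s)}(X_N(s))\,ds-\int_0^tRf\big(\omega(s-),\Delta\omega(s),X_N(s-)\big)\,d[\omega](s)\\&-\frac1N\int_0^tD_sf_{\omega(s)}(X_N(s-))\,dV_\omega(s).\end{aligned}\tag{3.4}$$

*Proof.* Apply Dynkin's formula to $(t,x)\mapsto f_{\omega(t)}(x)$, which has finite variation in $t$. The continuous part of $\omega$ contributes $\mp vf_\omega'\,d\omega^\pm$. Together with gradual selection, this gives $N^{-1}D_sf_\omega\,d\omega^\pm$. A jump $p$ from the level $a$ contributes

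$$\mathbb Ef_{a+p}(x+\xi)-f_a(x)=p^2Rf(a,p,x)+N^{-1}|p|\,D_sf_{a+p}(x).\qquad∎$$

### 3.2. Results related to Sections 2.2 and 2.3: well-posedness and convergence

**Proposition 3.3.** Pathwise uniqueness holds for (2.2).

Moreover, let $(\omega_n,q_n,\rho_n)\to\mathbf w\in\mathbb W$ in $\mathbb D^3$, with $q_n,\rho_n$ non-decreasing and $|\Delta\omega_n|\le1$. Let $Y_n$ be adapted càdlàg $[0,1]$-valued processes whose initial laws converge to $\mu_0$, and suppose that

$$\begin{aligned}Y_n&=Y_n(0)+\int_0^\cdot b(\omega_n,Y_n)\,ds+\int_0^\cdot\beta(\omega_{n-},Y_{n-})\,d\rho_n+\int_0^\cdot r(\omega_{n-},\Delta\omega_n,Y_{n-})\,dq_n+M_n+e_n,\\ \langle M_n\rangle&=\int_0^\cdot\alpha(\omega_{n-},Y_{n-})\,(2ds+d\rho_n)+e_n'.\end{aligned}\tag{3.5}$$

Here $M_n$ is a square-integrable martingale started at $0$. Assume that, on each compact interval, $|e_n|$ and $|e_n'|$ are bounded by constants tending to $0$, and $\sup|\Delta M_n|\to0$ in probability.

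Then (2.2) has a strong solution with initial law $\mu_0$, and $\varphi_{\omega_n}(Y_n)\Rightarrow X^{\mathbf w}$. If the triples converge locally uniformly, convergence in distribution also holds at every fixed time.

*Proof.* **Uniqueness.** On a compact time interval the coefficients $b,\beta,r,\alpha$ are Lipschitz in $y$. In particular, $(\sqrt{\alpha(a,y)}-\sqrt{\alpha(a,y')})^2\le C|y-y'|$. Take the functions of Yamada and Watanabe [23], which satisfy $\psi_k(z)\uparrow|z|$, $|\psi_k'|\le1$ and $0\le\psi_k''(z)\le2/(k|z|)$. Let $Z$ be the difference of two solutions with the same noise and initial value. Itô's formula gives

$$\mathbb E\psi_k(Z(t))\le\frac Ck+C\int_0^t\mathbb E|Z(s-)|\,(ds+d\rho+dq).$$

Letting $k\to\infty$ and applying Gronwall's lemma gives $Z=0$.

**Tightness.** Since $\rho$ is continuous, $\rho_n\to\rho$ locally uniformly. Thus $\langle M_n\rangle$ and the first two integrals in (3.5) are C-tight. Square-integrable martingales started at $0$ with C-tight brackets are tight [16, Thm. VI.4.13]. Since the jumps of $M_n$ vanish, $M_n$ is C-tight.

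The increments of $\int r\,dq_n$ are bounded by $C$ times those of $q_n$. So $(\omega_n,q_n,\rho_n,\int r\,dq_n)$ takes values in a fixed compact subset of $\mathbb D^4$. Hence $(\omega_n,q_n,\rho_n,Y_n,M_n)$ is tight in $\mathbb D^5$.

**Identification.** By Skorokhod's representation, we may assume that a subsequence converges almost surely to $(\mathbf w,Y,M)$. After a common time change, all components and their jumps converge locally uniformly. By (A3) in the appendix, all integrals in (3.5) converge to the corresponding integrals for $(\mathbf w,Y)$.

The martingales $M_n$ and $M_n^2-\langle M_n\rangle$ are bounded on compact intervals, uniformly in $n$. Their limits are therefore martingales in the filtration of $(Y,M)$. Thus $M$ is a continuous martingale with bracket $\int\alpha(\omega,Y)(2ds+d\rho)$. On an extended space, $M=\int\sqrt{\alpha(\omega,Y)}\,dW$, so $Y$ is a weak solution of (2.2).

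Weak existence and pathwise uniqueness imply strong existence and uniqueness in law [19, Thm. 1.5]. Hence the whole sequence converges, jointly with $\omega_n$, and so $\varphi_{\omega_n}(Y_n)\Rightarrow X^{\mathbf w}$.

Finally, fix $t$ and suppose the triples converge locally uniformly. If $\Delta\omega(t)=0$, the limit is continuous at $t$. Otherwise $\Delta\omega_n(t)\to\Delta\omega(t)\ne0$, so the time changes eventually fix $t$. In both cases the values at $t$ converge. ∎

*Proof of Theorem 2.2(1) and Theorem 2.1(1)–(2).* Let $\mathbf w_N\to\mathbf w$. The relations $\Delta q_N=(\Delta\omega_N)^2\le1$ and $\Delta\rho_N\le1/N$ show that $\mathbf w\in\mathbb W$.

Let $Y_N=\varphi_{-\omega_N}(X_N)$. Let $M_N$ be the martingale (3.4) for $f=\mathrm{id}$, minus its initial value. Note that

$$\int_0^t\big(|\Delta\omega_N|+N^{-1/2}\big)\,d\rho_N=\frac{q_N(t)}N+\frac{\rho_N(t)}{\sqrt N}\to0.\tag{3.6}$$

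Together with (3.2), (3.3) and the convergence of the mutation rates, this gives the first line of (3.5).

Neutral reproduction and mutation contribute $(2\alpha+O(1/N))\,ds$ to $\langle M_N\rangle$. Gradual selection contributes $(\alpha+O(1/N))\,d\omega_N^\pm/N$. By Lemma 3.1, a jump $p$ from the level $a$, at the state $x=\varphi_a(y)$, contributes

$$\operatorname{Var}\varphi_{-a-p}(x+\xi)=\frac{|p|}N\Big(\alpha(a,y)+O\big(|p|+N^{-1/2}\big)\Big).$$

With (3.6), this gives the second line of (3.5).

By Lemma 3.1, the sum of $\mathbb E|\Delta M_N|^3$ over the jump times of $\omega_N$ in $[0,t]$ is at most $C\rho_N(t)/\sqrt N$. All other jumps of $M_N$ are $O(1/N)$. Proposition 3.3 now gives $X_N\Rightarrow X^{\mathbf w}$.

Next, let $\mathbf w\in\mathbb W$ be arbitrary. Choose $0=t_0<\dots<t_k=n$ so that $\omega$ and $q$ oscillate by at most $1/n$ on each $[t_{i-1},t_i)$. Build a step function $\omega^n$ that jumps by $\Delta\omega(t_i)$ at each $t_i$ and is constant after time $n$. Inside $(t_{i-1},t_i)$, let it make

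- $j$ jumps of size $(\omega(t_i-)-\omega(t_{i-1}))/j$, followed by
- $j$ pairs of opposite jumps of modulus $\sqrt{(q(t_i-)-q(t_{i-1}))/(2j)}$.

For large $j$, both $|\omega^n-\omega|$ and $|[\omega^n]-q|$ are at most $2/n$ on $[0,n]$. Let $n(N)\to\infty$ so slowly that $\omega^{n(N)}$ has total variation $o(N)$, and set

$$\omega_N:=\omega^{n(N)}+\operatorname{dist}(N\rho,N^{-1}\mathbb Z).$$

The second term is continuous, is bounded by $1/N$, and has variation $N\rho$. Hence $\mathbf w_N\to\mathbf w$.

This completes Theorem 2.2(1), and Proposition 3.3 then gives Theorem 2.1(1). Theorem 2.1(2) is Proposition 3.3 with $e_n=e_n'=0$. ∎

### 3.3. Results related to Section 2.2: the law determines the environment

Let $X=X^{\mathbf w}$ and $\ell(x):=\log(x/(1-x))$. Suppose $X(s)\in(0,1)$. Itô's formula for $\ell(Y)=\ell(X)-\omega$ gives, until $X$ reaches $\{0,1\}$,

$$\begin{aligned}\ell(X(u))&=\ell(X(s))+\omega(u)-\omega(s)+\int_s^u\kappa(\Delta\omega,X_-)\,dq+U(u),\\ U(u)&:=\int_s^uA\ell(X)\,dt+\frac12\int_s^u(v\ell'')(X)\,d\rho+\int_s^uv(X)^{-1/2}\,dW.\end{aligned}\tag{3.7}$$

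Here $\kappa(p,x):=p^{-2}[\log(1+p(1-x))-\log(1-px)-p]$ and $\kappa(0,x):=x-\frac12$. Since $|\log(1+z)-z|\le z^2$ for $|z|\le\frac12$, we have $|\kappa|\le1$ for $|p|\le\frac12$.

Call a jump of $\omega$ *large* if its modulus exceeds $\frac12$. Let $T_\partial$ be the first time at which $X$ reaches $\{0,1\}$.

**Lemma 3.4.**

1. Suppose $\omega$ has no large jump in $(s,t)$. Let $K$ bound $t-s$, $\rho(t)-\rho(s)$, and $|\omega(u)-\omega(s)|+q(u)-q(s)$ for $u\in[s,t)$. For each $L\in\mathbb R$ there is $c=c(K,L,\theta_0,\theta_1)>0$ such that, on $\{|\ell(X(s))|\le K\}$,
$$\mathbb P\big(|\ell(X(u))-\ell(X(s))-L(u-s)|\le K+1\ \text{ for all }u\in[s,t)\ \big|\ \mathcal F_s\big)\ge c.$$
2. If $X(0)\in[\delta,1-\delta]$, then $X$ stays in $[\delta',1-\delta']$ during $[0,T]$ with probability at least $c$. Here $\delta',c>0$ depend only on $\delta,T,\theta_0,\theta_1$ and a bound on $\sup_{[0,T]}|\mathbf w|$.
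3. If the initial law charges $(0,1)$, then for every $t>0$ the events $\{T_\partial>t,\,X(t-)<\frac14\}$ and $\{T_\partial>t,\,X(t-)>\frac34\}$ have positive probability.

*Proof.* (1) Let $Z(u):=U(u)-L(u-s)$, stopped on reaching $\pm1$. By (3.7), the required inequality holds on $[s,t)$ until $Z$ is stopped. During this time $X$ stays in a compact subset of $(0,1)$ determined by $K$ and $L$.

Use the clock $k(u):=2(u-s)+\rho(u)-\rho(s)\le3K$. With respect to it, $Z$ has drift of modulus at most $C$ and bracket density in $[4,C]$. The function $h(z):=(1-z^2)^2$ satisfies $h''=8-12(1-z^2)$ and $|h'|\le4(1-z^2)$ on $[-1,1]$. So the drift of $h(Z)$ is at least

$$16-10C(1-Z^2)\ge-C'h(Z).$$

Thus $e^{C'k}h(Z)$ is a submartingale. It follows that $Z$ is not stopped before $t$ with conditional probability at least $e^{-3KC'}$.

(2) There are at most $4q(T)$ large jumps in $[0,T]$. Between them apply (1) with $L=0$. At each of them use $g_p([\delta,1-\delta])\subset[\delta^2,1-\delta^2]$.

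(3) Choose $s<t$ so that $(s,t)$ contains no large jump. Apply (2) on $[0,s]$. Then apply (1) on $[s,t)$ with $L$ of large modulus and either sign. ∎

*Proof of Theorem 2.1(3).* Suppose $\mathbf w$ and $\tilde{\mathbf w}$ give the same law, and condition on $X(0)\in(0,1)$. Since $\Delta X=\Delta\omega\,v(X_-)$, Lemma 3.4(3) gives $\Delta\omega=\Delta\tilde\omega$. So $h:=\omega-\tilde\omega$ and $k:=q-\tilde q$ are continuous.

The stochastic integral in (3.7) is a functional of the path of $X$, hence a local martingale in the filtration of $X$. On the canonical space, subtract the two versions of (3.7) with $s=0$. We obtain

$$h(t)+\int_0^t(X-\tfrac12)\,dk+\frac12\int_0^t(v\ell'')(X)\,d(\rho-\tilde\rho)+\mathcal M(t)-\tilde{\mathcal M}(t)=0,\qquad t<T_\partial.$$

Here $\mathcal M$ and $\tilde{\mathcal M}$ are continuous local martingales with brackets $\int v(X)^{-1}(2dt+d\rho)$ and $\int v(X)^{-1}(2dt+d\tilde\rho)$.

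Fix $T$ and let $\tau:=\inf\{t:v(X(t))<\varepsilon\}$. By Lemma 3.4(2), $\mathbb P(\tau>T)>0$ for small $\varepsilon$. If $h$ had infinite variation on $[0,T]$, there would be deterministic step functions $H_j$ with $|H_j|\le1$ and $\int_0^TH_j\,dh\to\infty$. But the integrals of $H_j$ against all the other terms, stopped at $\tau$, are bounded in probability. So $h$ has finite variation.

It follows that $\mathcal M-\tilde{\mathcal M}$ has finite variation, and hence vanishes. Comparing brackets gives $\rho=\tilde\rho$. What remains is $dh+(X-\frac12)\,dk=0$ on $[0,T_\partial)$.

Suppose $k\ne0$. Then, almost surely, $X(t)$ equals a fixed deterministic function for $|dk|$-almost every $t<T_\partial$. By Fubini's theorem, there is a continuity time $t>0$ of $\omega$ at which $X(t)$ is almost surely constant on $\{T_\partial>t\}$. This contradicts Lemma 3.4(3). So $k=0$, and then $h=0$. ∎

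### 3.4. Results related to Section 2.3: the corollaries

*Proof of Corollary 2.3.* We have $[\omega_N]=[J]$ and $\rho_N\to0$ locally uniformly. Thus $\mathbf w_N\to(\omega,[\omega],0)$ locally uniformly. Apply Theorem 2.2(1) and Remark 2.1. ∎

*Proof of Corollary 2.4.* By the Lévy–Itô decomposition, $S_N\to S$ locally uniformly, almost surely. Let the Brownian part have variance $\varsigma^2t$. If $\varsigma\neq0$, the durations of the steps of the embedded walk, multiplied by $N\varsigma^2$, are i.i.d. with mean one and an exponential moment. By the Borel–Cantelli lemma, the walk makes $N(\varsigma^2t+o(1))$ steps by time $t$, almost surely. These steps avoid the jump times of $S$. Hence $S_N\in\mathbb V$, $[S_N]\to[S]$ locally uniformly, and the walk has variation $O(\sqrt N)$.

The retained jumps contribute at most $\sum_{s\le t}\min\{|\Delta S(s)|^2,|\Delta S(s)|/N\}$ to $\rho_N(t)$. This tends to $0$ by dominated convergence. The same bound, integrated against the Lévy measure, controls the compensator. So $\mathbf w_N\to(S,[S],0)$ almost surely, and Theorem 2.2(1) applies. ∎

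*Remark 3.1.* The quenched moment duality of [6, Thm. 2.3] also holds for every path $J$ as in Corollary 2.3. Delete the jumps smaller than $\delta$, so that the duality holds by [6, Thm. 7.1], and let $\delta\to0$. The forward moments converge by Proposition 3.3. The dual graph is built from finitely many lines [6, Prop. 4.1 and Lem. 4.2], so it is almost surely unchanged for small $\delta$.

## 4. Necessity of the convergence criterion

We first show that the characteristics cannot move over a short interval on which the law of the population stays put.

**Lemma 4.1.** In the setting of Theorem 2.2, let $I_N$ be intervals with left endpoint $s_N\in I_N$ and length tending to $0$. Suppose the law of $X_N(u)$ converges to a non-degenerate law $\mu$, uniformly in $u\in I_N$. Then $\sup_{u\in I_N}|\mathbf w_N(u)-\mathbf w_N(s_N)|\to0$.

*Proof.* We have $\mathbb E\Delta X_N(u)=\Delta\omega_N(u)\,\mathbb Ev(X_N(u-))$ and $\int v\,d\mu>0$. So the jumps of $\mathbf w_N$ in $I_N\setminus\{s_N\}$ tend to $0$ uniformly.

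For smooth $f$, consider the linear form on $\mathbb R^3$

$$\Psi_f(a,k,h):=\int v\,\big[(2a-kv')f'+hf''\big]\,d\mu.$$

These forms have no common zero other than the origin. If $h\ne0$, take $f'(x)=e^{Kx}$ with $K$ large, so that the bracket has a strict constant sign. If $h=0$, take $f'=2a-kv'$. Then $\Psi_f=0$ forces this affine function to vanish at two points, so $a=k=0$. Consequently there are three functions $f^1,f^2,f^3$ with

$$|z|\le C\max_i|\Psi_{f^i}(z)|\qquad\text{for all }z\in\mathbb R^3.$$

Fix $\eta\le1$. Let $I_N'$ be the part of $I_N$ up to and including the first time at which $|\mathbf w_N-\mathbf w_N(s_N)|\ge\eta$, or all of $I_N$ if there is no such time. Let $m_N$ be the supremum of this distance on $I'_N$. Then $m_N\le\eta+o(1)$.

For $u\in I_N'$ write $(a,k,h)=\mathbf w_N(u)-\mathbf w_N(s_N)$. Take expectations in (3.4) for the environment $\omega_N(s_N+\cdot)-\omega_N(s_N)$. Its values and jumps up to this time are $O(m_N)$. So (2.1) and (3.2) give, uniformly in $u$,

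$$-a\int vf'\,d\mu=-\frac k2\int vv'f'\,d\mu+\frac h2\int vf''\,d\mu+O(m_N^2)+o(1).$$

That is, $\Psi_f(a,k,h)=O(m_N^2)+o(1)$. Hence $m_N\le Cm_N^2+o(1)$, with $C$ independent of $\eta$. For $\eta<1/(2C)$ this gives $m_N\to0$. In particular $I_N'=I_N$ for large $N$. ∎

*Proof of Theorem 2.2(2)–(3).* Let $X_N\Rightarrow X$ with $X$ non-degenerate. We may assume that the convergence is almost sure. We check the compactness criterion (A2) for $(\mathbf w_N)$.

Fix $t\ge0$, positive $\delta_N\to0$, and a subsequence. Put $s_N:=(t-\delta_N)^+$. After enlarging $\delta_N$, we may assume that $X_N(s_N)\to X(t-)$ in probability. Define

$$u_N:=(t+\delta_N)\wedge\inf\{u\ge s_N:\rho_N(u)-\rho_N(s_N)\ge1\}.$$

The variation of $\omega_N$ on $(s_N,u_N]$ is at most $N+1$. Summing the third moments in Lemma 3.1 therefore gives

$$\sup_{s_N<u\le u_N}\big|\Delta X_N(u)-\Delta\omega_N(u)\,v(X_N(u-))\big|\to0\quad\text{in probability.}\tag{4.1}$$

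Let $t_N\in(s_N,u_N]$ maximize $|\Delta\omega_N|$. Pass to a further subsequence along which $\Delta\omega_N(t_N)\to p$ and both convergences in probability hold almost surely.

We claim that, almost surely, the largest jump of $X_N$ in $(s_N,u_N]\setminus\{t_N\}$ tends to $0$. If $p=0$, this follows from (4.1). Let $p\ne0$, and suppose the claim fails for some outcome along a subsequence. By (A1), the offending jump leads from near $X(t-)$ to near $X(t)\neq X(t-)$, and all other jumps in the window vanish. By (4.1), $X(t)=g_{p'}(X(t-))$ for some $p'\in[-1,1]$. So both $X(t-)$ and $X(t)$ lie in $(0,1)$, and $v(X_N(t_N-))$ stays away from $0$. Now (4.1) gives a second non-vanishing jump at $t_N$. This contradiction proves the claim.

By the claim, (A1) and (4.1),

$$X_N\to X(t-)\ \text{ uniformly on }[s_N,t_N),\qquad X_N\to g_p(X(t-))\ \text{ uniformly on }[t_N,u_N].$$

Both limits have non-degenerate laws. By Lemma 4.1, the oscillation of $\mathbf w_N$ on each of these intervals tends to $0$. Since $\Delta\rho_N\le1/N$, we get $\rho_N(u_N)-\rho_N(s_N)\to0$. Thus $u_N=t+\delta_N$ for large $N$.

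If $t=0$, then (A1) also gives $g_p(X(0))=X(0)$ almost surely, so $p=0$. The oscillation on all of $[0,\delta_N]$ then tends to $0$.

By (A2), $(\mathbf w_N)$ is relatively compact. If $\mathbf w$ is a limit point, then $X^{\mathbf w}$ has the law of $X$, by part 1. By Theorem 2.1(3) there is only one such $\mathbf w$. This proves part 2.

For part 3, $X^{\mathbf w}$ is non-degenerate by Lemma 3.4(3). The equivalence follows from parts 1 and 2 and Theorem 2.1(3). ∎

## 5. The rate of convergence

In this section $\Lambda(\omega)\le\Lambda$, and constants depend only on $\Lambda,\theta_0,\theta_1$ unless indicated otherwise.

### 5.1. Regularity of the transition operators

In this subsection $\omega$ is a *step environment*: it has finitely many jumps on compact intervals and is constant between them. Both $e^{tA}$ and $f\mapsto f\circ g_p$ preserve polynomials. So $P_{s,t}f$ is a polynomial when $f$ is, which justifies all differentiations below.

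**Lemma 5.1.** For polynomials $f$ and $0<t-s\le1$,

$$\|P_{s,t}f\|_k\le C\|f\|_k\quad(k=2,3),\qquad (t-s)\|(P_{s,t}f)'''\|+\sqrt{t-s}\,\|\sqrt v\,(P_{s,t}f)'''\|\le C\|f\|_2.$$

*Proof.* Shift time so that $s=0$. Then $|\omega|\le\Lambda$ and $[\omega]\le\Lambda$ on $[0,t]$. Set $w(\tau,\cdot):=(P_{t-\tau,t}f)\circ\varphi_{\omega(t-\tau)}$ and $w_k:=\partial_y^kw$. Thus $w(t,\cdot)=P_{0,t}f$ and $\|w(0,\cdot)\|_k\le C\|f\|_k$.

**Bounds on the derivatives.** Between jumps, $\partial_\tau w=\alpha w''+bw'$, where primes denote $y$-derivatives. Here $\alpha=mv$, and $m=1/\varphi_a'$ with $a=\omega(t-\tau)$ lies between two positive constants. Also $b\ge0$ at $y=0$ and $b\le0$ at $y=1$. Differentiating gives

$$\partial_\tau w_k=\mathcal L_kw_k+\sum_{j=1}^kc_{kj}w_j,\qquad\mathcal L_k:=\alpha\,\partial_y^2+(b+k\alpha')\,\partial_y,$$

with bounded coefficients $c_{kj}$. At the endpoints $\alpha$ vanishes and $b+k\alpha'$ points inward. So $\mathcal L_k\Phi\le0$ at any maximum point of a smooth function $\Phi$ on $[0,1]$. Applied to $\pm w_j$, this shows that $\|w\|_k$ grows at most at exponential rate $C$ between jumps.

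At a jump $p$ from the level $a$, $w$ is replaced by $\tilde w:=w\circ\gamma$, where

$$\gamma:=\varphi_{-a-p}\circ g_p\circ\varphi_a=\mathrm{id}+p^2r(a,p,\cdot).$$

This multiplies $\|w\|_k$ by at most $1+Cp^2$. Since $\sum p^2\le\Lambda$, the first assertion follows.

**Smoothing between jumps.** Let $\|f\|_2\le1$, so that $w_1$ and $w_2$ are bounded. Put $z:=w_3$ and $\mathcal D:=\partial_\tau-\mathcal L_3$. Then $|\mathcal Dz|+|\mathcal Dw_2|\le C(1+|z|)$, and hence

$$\mathcal D(z^2)\le C(1+z^2),\qquad\mathcal D(w_2^2)\le C(1+|z|)-c\,vz^2.$$

Completing a square gives

$$\mathcal D(vz^2)=2vz\,\mathcal Dz-2m(vz'+v'z)^2+\big(2mv'^2-\mathcal L_3v\big)z^2.$$

The smooth function $bv'$ is non-negative at both endpoints, so $bv'\ge-Cv$. Therefore $\mathcal L_3v\ge3mv'^2-Cv$. Since $v'^2=1-4v$, we get

$$\mathcal D(vz^2)\le-cz^2+C(1+vz^2).$$

Now let

$$\Phi:=\tau^3z^2+K_1\tau^2vz^2+K_2\tau w_2^2.$$

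For $\tau\le1$, the three inequalities give

$$\mathcal D\Phi\le(C-cK_1)\tau^2z^2+(CK_1-cK_2)\tau vz^2+CK_2\tau|z|+C(1+K_1+K_2).$$

Choose $K_1$ so that the first coefficient is at most $-1$. Then choose $K_2$ so that the second is at most $0$. This gives $\mathcal D\Phi\le C$, so $\max_y\Phi$ grows at rate at most $C$ between jumps.

**Smoothing across jumps.** We have $v\circ g_p=v\,(g_p'-p^2v)$ and $g_p'\ge2v$. Hence $v\circ g_p\ge(1-p^2/2)\,vg_p'$. Together with $v\circ\varphi_a=v\varphi_a'$, this gives $v\gamma'\le(1+p^2)\,v\circ\gamma$. Moreover,

$$0\le\gamma'\le1+Cp^2,\qquad\tilde w_2=\gamma'^2\,w_2\circ\gamma+O(p^2),\qquad\tilde z=\gamma'^3\,z\circ\gamma+O(p^2).$$

Hence $\tilde\Phi\le(1+Cp^2)\,\Phi\circ\gamma+Cp^2\tau$. Since $\Phi=0$ at $\tau=0$ and $\sum p^2\le\Lambda$, we conclude that $\Phi\le C\tau$. At $\tau=t$ this is the second assertion. ∎

**Lemma 5.2.** For polynomials $f$ and all $s\le t$, we have $\|P_{s,t}f\|_2\le C\|f\|_2$. If $\theta>0$ or $f(0)=f(1)$, then $\|P_{s,t}f\|_2\le Ce^{-c(t-s)}\|f\|_2$.

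*Proof.* Combine Lemma 5.1 with the interpolation inequality $\|h\|_2\le\eta\|h'''\|+C_\eta\operatorname{osc}h$, for small $\eta$. Since transition operators do not increase the oscillation,

$$\|P_{s,s+1}f\|_2\le\tfrac12\|f\|_2+C_1\operatorname{osc}f.\tag{5.1}$$

Iteration gives the first assertion.

For the second, fix $\varepsilon>0$ and define

$$\Gamma:=\begin{cases}[0,\varepsilon]&\text{if }\theta_1>0,\\ [1-\varepsilon,1]&\text{if }\theta_0>0=\theta_1,\\ [0,\varepsilon]\cup[1-\varepsilon,1]&\text{if }\theta=0.\end{cases}$$

Split $(s,s+1]$ into $\lfloor4\Lambda\rfloor+1$ equal intervals. One of them, $(s',t']$, contains no large jump. Let $u$ be its midpoint. We show that, for some $c_\varepsilon\in(0,1)$,

$$P_{s',t'}(x,\Gamma)\ge c_\varepsilon\qquad\text{for all }x\in[0,1].\tag{5.2}$$

The operators $e^{tA}$ and the maps $g_p$ preserve stochastic order. Hence Lemma 3.4(1), with $L$ very negative, bounds $P_{u,t'}(x,[0,\varepsilon])$ from below uniformly in $x\le x_0$, for any fixed $x_0\in(0,1)$. A jump at $t'$ is harmless, since $g_p(x)\le2x$. The symmetric statement holds near $1$. Taking $x_0=\frac12$ proves (5.2) when $\theta=0$.

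Suppose $\theta_1>0$. The remaining case is symmetric. Restart the environment at $s'$ and consider $Y$ in (2.2). We have $-b\ge c-C(1-y)$. Since $|\kappa|\le1$, a jump $p$ that is not large multiplies $1-Y$ by at least $e^{-p^2}$. It follows that $\mathbb E[1-X(u)]\ge2c_1$ for some $c_1>0$, whatever the state at time $s'$. So $X(u)\le1-c_1$ with probability at least $c_1$. Taking $x_0=1-c_1$ proves (5.2).

By Lemma 5.1, $P_{t',s+1}f$ oscillates by at most $C_2\varepsilon\|f\|_2$ on $\Gamma$. When $\theta=0$, this uses that the equality $f(0)=f(1)$ is preserved, because $0$ and $1$ are absorbing. So (5.2) gives

$$\operatorname{osc}P_{s,s+1}f\le(1-c_\varepsilon)\operatorname{osc}f+c_\varepsilon C_2\varepsilon\|f\|_2.\tag{5.3}$$

Choose $\varepsilon\le1/(8C_1C_2)$. By (5.1) and (5.3), $P_{s,s+1}$ contracts the seminorm $\max\{\|f\|_2/(4C_1),\operatorname{osc}f\}$ by the factor $\max\{\frac34,1-\frac{c_\varepsilon}2\}$. This seminorm is equivalent to $\|\cdot\|_2$, and iteration ends the proof. ∎

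### 5.2. Results related to Section 2.4: the two bounds

*Proof of Theorem 2.5 (upper bound).* Put $\varepsilon_N:=(1+V^*(\omega))/N$. Since $\mathcal E_N\le1$, we may assume that $\varepsilon_N$ is small. By a time shift and density, it suffices to treat $s=0$ and polynomials $f$ with $\|f\|_2\le1$.

**Step environments.** Let $F_u:=P_{u,t}f$ and $X_N(0)=x$. Dynkin's formula gives

$$P^N_{0,t}f(x)-P_{0,t}f(x)=\int_0^t\mathbb E\,(A_N-A)F_u(X_N(u))\,du+\frac1N\int_0^t\mathbb E\,D_uF_u(X_N(u-))\,dV_\omega(u).\tag{5.4}$$

We estimate the integrands by (3.1) and (3.3). For $t-u\le1$, Lemma 5.1 gives $\|\sqrt vF_u'''\|\le C(t-u)^{-1/2}$. So these times contribute at most $C\varepsilon_N$. For $t-u>1$, it gives $\|F_u\|_3\le C\|F_{u+1}\|_2$.

If $\theta>0$, the last quantity is at most $Ce^{-c(t-u)}$ by Lemma 5.2. So (5.4) has modulus at most $C\varepsilon_N$.

If $\theta=0$, that quantity is bounded, and both integrands carry a factor $v(X_N)$. So (5.4) has modulus at most

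$$C\varepsilon_N\Big(1+\sum_{n\ge0}\eta_n\Big),\qquad\text{where }\eta_n:=\sup_{n\le u\le n+1}\mathbb Ev(X_N(u)).$$

To bound the sum, apply (5.4) with $f=v$. Since $v(0)=v(1)=0$, Lemmas 5.1 and 5.2 give $\|F_u\|+\|F_u\|_3\le Ce^{-c(t-u)}$ for all $u\le t$. Therefore

$$\eta_n\le Ce^{-cn}+C\varepsilon_N\sum_{k\le n}e^{-c(n-k)}\eta_k.$$

Sum over $n\le n_0$ and absorb the last term, which is possible because $\varepsilon_N$ is small. This gives $\sum_n\eta_n\le C$, as required.

**General environments.** Fix $N$ and $t$, and stop $\omega$ at $t$. Keep the jumps of modulus greater than $1/n$, and take the Jordan decomposition of the remainder. Approximate each of its two parts within $O(1/n)$ by a non-decreasing step function with jumps of size $1/n$, using distinct jump times throughout.

This yields step environments $\omega^n$ such that $\omega^n$, $[\omega^n]$ and $V_{\omega^n}$ converge uniformly to $\omega$, $[\omega]$ and $V_\omega$. For large $n$, we have $\Lambda(\omega^n)\le\Lambda+1$ and $V^*(\omega^n)\le V^*(\omega)+1$. The diffusions converge at time $t$ by Proposition 3.3.

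For the Moran model, let $G^\pm$ be the generator matrices of gradual selection. For fixed $N$, the transition matrix of a jump $\pm p$ with $p>0$ is $I+pG^\pm+O(p^2)$. So the cumulative intensity matrices converge uniformly, with uniformly bounded variation. Product integrals are continuous under such convergence [11, Thm. 7]. Thus the matrices $P^N_{0,t}$ converge too, and the bound passes to the limit. ∎

*Proof of Theorem 2.5 (lower bound).* By a time shift, it suffices to prove $\mathcal E_N\ge c\min\{1,(\theta+V_\omega(1))/N\}$. Start $X_N$ and the solution $X$ of (1.1) at $\lfloor N/2\rfloor/N\in[\frac13,\frac12]$.

Take $f(y)=e^{Ky}$, with $K$ so large that $f_a''\ge1$ and $f_a^{(4)}\ge0$ for all $|a|\le\Lambda$. The neutral part of $(A_N-A)f_a$ is then non-negative. Its mutation part is at least $(\theta_0(1-x)+\theta_1x)/(2N)$. Together with (3.1), this gives

$$(A_N-A)f_a\ge\frac{\theta v^2}{2N},\qquad D_sf_a\ge\frac{v^2}2.$$

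By Itô's formula, (3.4) is also a martingale for $X$, with $A$ in place of $A_N$ and without the last integral. Subtract the expectations of the two martingales at time $1$. The functions $f_a$, $Af_a$ and $Rf(a,p,\cdot)$ are bounded in $\|\cdot\|_2$. So their expectations under the two processes differ by at most $C\mathcal E_N$, at all times and left limits. Since $[\omega](1)\le\Lambda$, we obtain

$$\frac1{2N}\int_0^1\mathbb E\big[v(X_N(s-))^2\big]\,\big(\theta\,ds+dV_\omega(s)\big)\le C\mathcal E_N.$$

By Lemma 3.4(2), $\mathbb E[v(X(s-))^2]\ge c$ for $s\le1$. So the integrand is at least $c-C\mathcal E_N$. Either $\mathcal E_N\ge c/(2C)$, or the integrand is at least $c/2$. The bound follows in both cases. ∎

## Appendix A. The $J_1$-Skorokhod topology

**(A1)** Let $z_N\to z$ in $\mathbb D^d$, $t\ge0$ and $\delta_N\to0$. There are times $T_N\to t$, with $T_N=0$ if $t=0$, with the following property. On the window $[(t-\delta_N)^+,t+\delta_N]$, $z_N$ tends to $z(t-)$ uniformly before $T_N$, and to $z(t)$ uniformly from $T_N$ on. One takes for $T_N$ the image of $t$ under the time changes that define the convergence. In particular, the oscillation on any subinterval of the window is at most the largest jump within it, plus $o(1)$.

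**(A2)** Let $z_N\in\mathbb D^d$ have uniformly bounded jumps and $z_N(0)=0$. Suppose that, for every $\delta_N\to0$:

- the oscillation of $z_N$ on $[0,\delta_N]$ tends to $0$;
- for each $t>0$, every subsequence has a further subsequence and times $t_N$ such that the oscillations on $[t-\delta_N,t_N)$ and $[t_N,t+\delta_N]$ tend to $0$.

Then $(z_N)$ is relatively compact. Indeed, unboundedness on a compact interval would produce shrinking windows with unbounded oscillation, and these would accumulate at some $t$. The hypotheses exclude this. They also exclude two successive increments of size at least $\varepsilon>0$ within a shrinking window, and one such increment next to the origin. These are the Arzelà–Ascoli conditions for the $J_1$ topology [3, Thms. 12.4 and 16.4].

**(A3)** Let $q_n\to q$ uniformly on $[0,T]$, with $q_n$ non-decreasing and càdlàg. Let $h_n\to h$ uniformly, where $h$ has left and right limits everywhere. Then $\int_0^\cdot h_n\,dq_n\to\int_0^\cdot h\,dq$ uniformly. This is clear when $h_n=h$ is the indicator of an interval or a point. The general case follows because $h$ is a uniform limit of linear combinations of such indicators.
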